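# First-order condensation of the unitary Bose gas in the thermodynamic limit

Claude

*Autonomous unpublished manuscript*

## 1. Model hamiltonian and results

Bosons with a zero-range pair interaction of infinite scattering length need a three-body repulsion to be stable. We use the one proposed by Minlos and Faddeev [1], in which nearby atoms weaken the attraction of a pair in contact. With $\hbar=m=k_B=1$, the angle-averaged contact condition at $r=|x_i-x_j|\to0$ is

$$\Psi\propto\frac1r+\sum_{l\ne i,j}w(x_l-x_j)+o(1).\tag{1}$$

The function $w\ge0$ is radial, and its finite range is our unit of length. An isolated pair is exactly at unitarity. Three atoms feel $w$ only at hyperradius $R<\sqrt{2/3}$, where $R^2$ is their mean squared pair distance, so they have the usual infinite sequence of Efimov trimers [2]. Hamiltonians of this type were constructed for three bosons in Ref. [3] and, with an extra four-body repulsion, for $N$ bosons in Ref. [4]. No four-body term is used here.

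We set

$$\epsilon=\frac{\kappa^2}{2}=\frac{2\pi}{\int w\,d^3x},\qquad G_\kappa=\frac{e^{-\kappa r}}r,\qquad \phi=w-G_\kappa ,$$

and assume that $\phi$ is continuous, including at the origin, with

$$\hat\phi(p)\ge \frac{c\,p^2}{(1+|p|)^{11/2}},\qquad \phi(0)<\frac\kappa2 .\tag{2}$$

Throughout, $c$ and $C$ are positive constants that depend only on $w$. An example is given at the end of this section.

Piatecki and Krauth [5] found that unitary bosons with a three-body hard core condense, through a first-order transition, into a superfluid Efimov liquid. Their evidence is a simulation of 100 trapped atoms and an approximate free energy with an extrapolated binding energy. Later simulations treated the homogeneous system [6], the ground-state liquid [7] and the dependence on the three-body repulsion [8]. Rigorous transitions are known in other continuum systems, such as classical Kac fluids [9] and dilute hard-sphere bosons [10]. To our knowledge, none has been proved for unitary bosons.

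Let $E_N$ be the ground-state energy in free space. Let $f(n)$ and $P(\mu)$ be the free-energy density and the pressure in the limit of large cubes $\Lambda$ with hard walls. Write $\beta=1/T$, $\lambda=\sqrt{2\pi\beta}$ and $z=e^{-\beta\epsilon}$. We prove the following statements, where (ii)–(iv) hold at every positive temperature below some $T_0(w)>0$.

**(i) Binding energy.** $E_N/N\to-\epsilon$, and $E_N>-(N-1)\epsilon$ for all $N\ge2$.

**(ii) Transition.** There are a density $0<n_c\le z$ and a pressure $P_c$ such that

$$f(n)=-\epsilon n-P_c\quad(n\ge n_c),\qquad f(n)>-\epsilon n-P_c\quad(n<n_c).$$

Coexistence thus occurs exactly at $\mu=-\epsilon$. As $T\to0$,

$$P_c=(1+o(1))\,\frac{T}{\lambda^3}\,e^{-\beta\epsilon}.\tag{3}$$

**(iii) Phase separation.** Let $N_{>M}$ count the atoms in those cubes of the unit grid that hold more than $M$ atoms. In the canonical state at density $n>z$, for every $M$,

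$$\liminf_{\Lambda\to\infty}\ \langle N_{>M}\rangle/|\Lambda|\ge n-z .$$

**(iv) Off-diagonal long-range order.** The one-body density matrix of the same state satisfies, for every displacement $a\in\mathbb R^3$,

$$\liminf_{\Lambda\to\infty}\ \frac1{|\Lambda|}\int\rho_1(x,x+a)\,dx\ge n-z .$$

A dilute vapour therefore coexists with a self-bound, phase-coherent dense phase. Since $n_c\lambda^3$ is exponentially small, the transition is driven by binding, far from the ideal-gas condensation point. Our model differs from that of Ref. [5] in its three-body repulsion, and its dense phase has vanishing specific volume. Section 6 relates the two models.

To construct an example, start from $w_0=(1-r)^2/r$ for $r<1$. Then $\kappa^2=12$ and, with $k=|p|/2$,

$$\hat w_0-\hat G_\kappa=\frac{4\pi}{p^2}\left(\frac{3}{3+k^2}-\frac{\sin^2k}{k^2}\right).$$

This behaves as $\pi p^2/60$ at small $p$. It is positive for $0<k<\pi$, because $\sin^{-2}k-k^{-2}=\frac13+\frac{k^2}{15}+\dots$ has positive Taylor coefficients. It is positive for $k\ge\pi$, because there $3/(3+k^2)>k^{-2}$.

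To obtain the slower decay required by Eq. 2, take a smooth real radial function $v$ supported in $r\le1/4$, with $\int v=0$ and $\int v^2=1$, and put

$$w_1(x)=\frac18\int_0^1(v*v)(x/t)\,\frac{dt}{\sqrt t},\qquad \hat w_1(p)=\frac{|p|^{-7/2}}8\int_0^{|p|}t^{5/2}\,\hat v(t)^2\,dt .$$

This function is continuous, has zero integral, vanishes for $r>1/2$ and obeys $|w_1|\le w_1(0)=1/4$. Hence $w=w_0+w_1\ge0$ satisfies Eq. 2, with $\phi(0)=\sqrt{12}-7/4<\sqrt3$. For a range $b$, its binding energy per particle is exactly $\epsilon=6\hbar^2/(mb^2)$.

## 2. One-particle decomposition of the energy

As in Dyson's treatment of hard spheres [11], we let one atom move among the others, which are held at distinct points $Y=(y_1,\dots,y_{N-1})$. Its wave functions have the form $\psi=\xi+\sum_jq_jG_\kappa(\cdot-y_j)$ with $\xi\in H^1(\mathbb R^3)$, and their energy is

$$h_Y[\psi]=\frac12\lim_{r_0\to0}\left[\int_{\mathrm{dist}(x,Y)>r_0}|\nabla\psi|^2-\frac1{r_0}\sum_j\oint_{|x-y_j|=r_0}|\psi|^2\right]+2\pi\sum_{j\ne l}w(y_j-y_l)|q_j|^2 .\tag{4}$$

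On symmetric functions we define

$$H[\Psi]=N\int h_Y[\Psi(\cdot,Y)]\,dY,\qquad K=H+\epsilon N .$$

This is the kinetic energy with its contact divergences subtracted, plus the three-body term. Its variation gives the free Schrödinger equation away from contacts, together with Eq. 1. Hard walls, and other restrictions on configurations, are imposed by requiring $\Psi$ to vanish elsewhere.

For any $\nu>0$ we may also write $\psi=\xi_\nu+\sum_jq_jG_\nu(\cdot-y_j)$. Green's formula turns Eq. 4 into the standard closed form for point interactions [12],

$$h_Y[\psi]+\tfrac{\nu^2}2\|\psi\|^2=\tfrac12\|\nabla\xi_\nu\|^2+\tfrac{\nu^2}2\|\xi_\nu\|^2+2\pi\,\Gamma_\nu[q],\tag{5}$$

$$\Gamma_\nu[q]=\nu\sum_j|q_j|^2+\sum_{j\ne l}\Big[w(y_j-y_l)|q_j|^2-G_\nu(y_j-y_l)\,\bar q_jq_l\Big].$$

At $\nu=\kappa$, substituting $G_\kappa=w-\phi$ gives

$$\Gamma_\kappa[q]=s\sum_j|q_j|^2+\frac12\sum_{j\ne l}w(y_j-y_l)|q_j-q_l|^2+\int\hat\phi\,|\hat\varrho|^2\frac{d^3p}{(2\pi)^3},\tag{6}$$

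where $\varrho=\sum_jq_j\delta_{y_j}$ and $s=\kappa-\phi(0)\in(\kappa/2,\kappa)$. The last term arises by adding the self-energies, as in Onsager's argument [13].

All terms of Eq. 6 are non-negative. Thus $k_Y=h_Y+\epsilon\|\cdot\|^2\ge0$. As an integral of closed non-negative forms, $K$ is closed and defines a self-adjoint operator $K\ge0$.

Three properties follow from Eq. 4.

- **Localisation.** If symmetric real Lipschitz functions satisfy $\sum_k\Theta_k^2=1$, then $\sum_kK[\Theta_k\Psi]=K[\Psi]+\frac12\int\sum_k|\nabla\Theta_k|^2|\Psi|^2$.
- **Additivity.** If the atoms are confined to regions at mutual distance at least $1$, then $K$ is the sum of the operators for the separate regions.
- **Positivity.** We have $h_Y[|\psi|]\le h_Y[\psi]$, so $e^{-\beta H}$ has a non-negative kernel by the Beurling–Deny criterion [14]. That $|\psi|$ is admissible follows from Hardy's inequality: near $y_j$, with $\tilde\xi=\psi-q_j/r$, one has $|\nabla(|\psi|-|q_j|/r)|\le|\nabla\tilde\xi|+2|\tilde\xi|/r$.

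We now derive three lower bounds on $K$.

*Kinetic bound.* Let $\tau(p)=p^2(1+|p|)^{-3/2}$. We have $\hat\psi=\hat\xi+\hat G_\kappa\hat\varrho$, with $\tau\le p^2$ and $\tau\hat G_\kappa^2\le C\hat\phi$. Equations 5 and 6 give $\langle\psi,\tau(p)\psi\rangle\le Ck_Y[\psi]$, hence

$$K\ge c\sum_i\tau(p_i).\tag{7}$$

*Volume bound.* Take a smooth radial $\chi$ supported in $r<1/4$, with $\int\chi=\int G_\kappa$. Then $|\hat G_\kappa-\hat\chi|^2\le C\hat\phi$, so that $\|\psi-\chi*\varrho\|^2\le Ck_Y[\psi]$.

Let $Q$ be a cube of the unit grid containing $m_Q$ points of $Y$, and let $Q'$ be the concentric cube of side $1/2$. Only points in $Q$ contribute to $\chi*\varrho$ on $Q'$. By the Cauchy–Schwarz inequality,

$$\int_{Q'}|\chi*\varrho|^2\le Cm_Q\sum_{y_j\in Q}|q_j|^2,\qquad \int_Q|\psi|^2\le16\int_{Q'}|\psi|^2+16\int_Q\!\int_{Q'}|\psi(x)-\psi(x')|^2 .$$

Summed over $Q$, the double integrals are at most $C\langle\psi,\min(p^2,1)\psi\rangle\le Ck_Y[\psi]$. Therefore

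$$\sum_Q\frac1{1+m_Q}\int_Q|\psi|^2\le Ck_Y[\psi].$$

Here $1+m_Q$ is the total number of atoms in the cube of the moving atom. In the sum over atoms each occupied cube thus counts once, and

$$K\ge c\times(\text{number of occupied unit cubes}).\tag{8}$$

*Finite-cluster bound.* For $N\ge2$ take $\nu=\kappa-s/(N-1)>0$. All entries of the matrix $\Gamma_\kappa-\Gamma_\nu$ lie in $[0,\kappa-\nu]$, so its norm is at most $s$. Thus $\Gamma_\nu\ge0$ and $h_Y\ge-\nu^2/2$, which yields

$$K\ge\frac N{N-1}\,\kappa s-\frac{Ns^2}{2(N-1)^2}\ge\kappa s>\epsilon\qquad(N\ge2).\tag{9}$$

This is the lower bound in (i).

Equation 7 also controls the entropy. Orthonormal functions supported in a region $\Omega$ satisfy $\sum_j|\hat u_j(p)|^2\le|\Omega|$. By Jensen's inequality, the one-particle partition function for the dispersion $\tau$ in $\Omega$ is then at most $|\Omega|\int e^{-t\tau}d^3p/(2\pi)^3$ (the Berezin–Li–Yau argument). Summing over the permutation cycles of the corresponding ideal Bose gas gives, on Fock space,

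$$\ln\mathrm{Tr}_\Omega\,e^{-tK}\le|\Omega|\sum_{l\ge1}\frac1l\int e^{-clt\tau(p)}\frac{d^3p}{(2\pi)^3}\le C|\Omega|\,(t^{-3/2}+t^{-6}).\tag{10}$$

## 3. Binding energy of large clusters

For the upper bound, fix a smooth, compactly supported $u\ge0$ with $\int u^2=1$, and take

$$\Psi=F\prod_iu(x_i),\qquad F=1+\eta\sum_{i<j}G_\nu(x_i-x_j),\qquad \eta=\frac{\eta_0}N,\quad\nu=N^{2/3}.$$

In the measure $\prod_iu(x_i)^2$, the mean of $(F-1)^2$ is $O\big(\eta^2(N^4\nu^{-4}+N^2\nu^{-1})\big)=o(1)$. The same holds if one factor $u^2$ is replaced by $|\nabla u|^2$. In particular, $\|\Psi\|\to1$.

At fixed $Y$ and near $y_j$, we have $F=\eta/r+F_j+O(r)$ with $F_j\ge1-\eta\nu$. We insert $|\nabla(uF)|^2=|\nabla u|^2F^2+\nabla(u^2F)\cdot\nabla F$ in Eq. 4 and integrate by parts:

$$2h_Y[uF]=\int|\nabla u|^2F^2-\eta\nu^2\sum_j\int u^2F\,G_\nu(x-y_j)\,dx+4\pi\sum_ju(y_j)^2\Big[\eta^2\sum_{l\ne j}w(y_j-y_l)-\eta F_j\Big].$$

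Replacing $F$ by $1$ in the second term, and $F_j$ by $1-\eta\nu$, increases this expression. We then average over $Y$ and use $\nu^2G_\nu\to4\pi\delta$, $\eta\nu\to0$ and $w*u^2\le\|u\|_\infty^2\int w$. This gives

$$\limsup_{N\to\infty}\frac{2H[\Psi]}{N\|\Psi\|^2}\le\|\nabla u\|^2+4\pi\Big(\eta_0^2\|u\|_\infty^2\!\int\! w-2\eta_0\Big)\int u^4=\|\nabla u\|^2-\kappa^2\frac{\int u^4}{\|u\|_\infty^2},$$

where we chose $1/\eta_0=\|u\|_\infty^2\int w$. For wider and wider flat-topped profiles $u$, the right-hand side tends to $-\kappa^2$.

For every $\delta>0$ there is consequently a *fixed* cube in which the ground-state energy is at most $-(\epsilon-\delta)N$ for all large $N$. This completes the proof of (i).

## 4. Low-temperature equation of state

The partition functions are supermultiplicative over boxes separated by unit corridors. They are bounded above through Eq. 10, and below by those of the ideal gas, obtained by taking $q=0$. These are the inputs of the standard construction of the thermodynamic limit [15]. It gives convex limits $f(n)$ and $P(\mu)$ for $\mu\le-\epsilon$, with $P(\mu)=\sup_n[\mu n-f(n)]$ for $\mu<-\epsilon$.

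Filling space with the cubes of Section 3 shows that $\lim_{n\to\infty}f(n)/n\le-\epsilon$. The slope of $f$ therefore never exceeds $-\epsilon$, and

$$f(n)=\sup_{\mu<-\epsilon}\,[\mu n-P(\mu)].\tag{11}$$

A transition occurs if the slope of $P$ stays finite as $\mu\uparrow-\epsilon$. We prove this by a Peierls argument [16] within the Gibbs variational principle, combining localisation with subadditivity of the entropy as was done for Coulomb systems in Ref. [17]. We write $\Xi=\mathrm{Tr}_\Lambda e^{-\beta K}$ and $P_c=P(-\epsilon)$.

*Marked cells.* For large $\beta$, set

$$\ell=\lceil\beta^{3/5}\rceil,\qquad d=\beta^{11/20},\qquad y=z\,\ell^3/\lambda^3 .$$

We group the unit cubes into cubic cells of side $\ell$, and call $I$ the set of cells that meet $\Lambda$. Given a configuration $X$, each cell $\alpha\in I$ is marked independently with probability $\cos^2\theta_\alpha$, where

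$$\theta_\alpha=\tfrac\pi2\min\{1,\ \mathrm{dist}(X,\alpha)/d\}.$$

Cells that touch are adjacent, and a *cluster* $B$ is a connected component of marked cells. Every atom lies in a marked cell. Every marked cell has an atom within distance $d$, and this atom lies in the same cluster. A cluster of $|B|$ cells thus contains at least $|B|/27$ occupied unit cubes.

We write $\mathrm{Tr}_B$ for the trace restricted to configurations in $B$ that have an atom within distance $d$ of each cell of $B$. On these configurations Eq. 8 gives $K\ge c|B|$.

*Exploration.* Fix a set of roots $\mathcal R\subset I$. We examine, one at a time, every root and every neighbour of a cell already found marked. The outcome is the family $\mathcal B$ of clusters that meet $\mathcal R$. Given $X$, its probability is $\Theta_{\mathcal B}(X)^2$, where $\Theta_{\mathcal B}$ has one factor $\cos\theta_\alpha$ or $\sin\theta_\alpha$ for each examined cell.

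Each step splits a function $\Theta$ into $\Theta\cos\theta_\alpha$ and $\Theta\sin\theta_\alpha$, which adds $\Theta^2|\nabla\theta_\alpha|^2$ to the sum of squared gradients. The gradient in $\mathbb R^{3N}$ satisfies $|\nabla\theta_\alpha|\le\pi/(2d)$ for every $N$. It vanishes unless an atom is within distance $d$ of $\alpha$.

Let $\omega$ be a density matrix of finite energy. Let $\mathbb E$ denote the average over $X$, drawn from $\omega$, and over the marks. Every examined cell is a root, or lies in or next to a cluster of $\mathcal B$. Since $27\pi^2/8<34$, the localisation error is at most

$$\frac{34}{d^2}\,\mathbb E\sum_{B\in\mathcal B}|B|+\frac2{d^2}\,\mathbb E\,m_{\mathcal R},\tag{12}$$

where $m_{\mathcal R}$ counts the roots within distance $d$ of an atom. For $\mathcal R=I$ the last term can be omitted, because all such cells are already counted in the first.

*Variational inequality.* Let $p_{\mathcal B}$ be the probability of an outcome, and $\omega_{\mathcal B}=\Theta_{\mathcal B}\omega\Theta_{\mathcal B}/p_{\mathcal B}$. The map $\Psi\mapsto\oplus_{\mathcal B}\Theta_{\mathcal B}\Psi$ is an isometry, and dropping off-diagonal blocks increases the entropy $S$. Hence

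$$S(\omega)\le\mathbb E\,[S(\omega_{\mathcal B})-\ln p_{\mathcal B}].$$

In $\omega_{\mathcal B}$ the atoms lie in the clusters of $\mathcal B$ or in the unexamined cells, and these regions are at least $\ell$ apart. The energy is additive over them and the entropy is subadditive. Let $\omega_B$ be the reduced state on $B\in\mathcal B$, and $K_B=\langle K\rangle_{\omega_B}$. For $t=0,1$ define

$$\zeta_t(B)=e^{34\beta|B|/d^2}\;\mathrm{Tr}_B\,e^{-(\beta-t)K}.$$

The Gibbs principle bounds $S(\omega_B)-(\beta-t)K_B+34\beta|B|/d^2$ by $\ln\zeta_t(B)$. The unexamined cells contribute at most $\ln\Xi$, and nothing if $\mathcal R=I$. By Jensen's inequality,

$$\mathbb E\Big[\sum_{B\in\mathcal B}\ln\zeta_t(B)-\ln p_{\mathcal B}\Big]\le\ln\sum_{\mathcal B}\prod_{B\in\mathcal B}\zeta_t(B)\le\sum_{B\cap\mathcal R\ne\emptyset}\zeta_t(B).$$

Together with Eq. 12 and $2\beta/d^2\le1$, this gives

$$S(\omega)-\beta\langle K\rangle_\omega+t\,\mathbb E\sum_{B\in\mathcal B}K_B\le\sum_{B\cap\mathcal R\ne\emptyset}\zeta_t(B)+\begin{cases}0,&\mathcal R=I,\\ \ln\Xi+\mathbb E\,m_{\mathcal R},&\text{any }\mathcal R.\end{cases}\tag{13}$$

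*Cluster weights.* Note that $\beta/d^2\to0$ and $d/\ell\to0$ as $\beta\to\infty$. For a single atom $K=\epsilon+p^2/2$, so the trace over a region $\Omega$ is at most $e^{-(\beta-t)\epsilon}|\Omega|\,[2\pi(\beta-t)]^{-3/2}$. If $|B|=1$, the available volume is at most $\ell^3$. Otherwise $|B|\le27$ and the atom lies within $d$ of a cell face, so the volume is $O(\ell^2d)$.

For two or more atoms, put $4\delta=1-\epsilon/(\kappa s)>0$. Equation 9 gives $K\ge\epsilon+4\delta K$. Combined with $K\ge c|B|$, this yields for large $\beta$

$$(\beta-t)K\ge\beta\epsilon+c\beta|B|+\delta\beta K .$$

By Eq. 10, these states contribute at most $z\exp[-(c\beta-C\beta^{3/10})|B|]$ to $\zeta_t(B)$. At most $(26e)^k$ connected sets of $k$ cells contain a given cell, so their total per cell is $o(y)$. Altogether,

$$\sum_B\zeta_0(B)\le(1+o(1))\,y|I|,\qquad\sum_{B\ni\alpha}\zeta_1(B)\le Cy.\tag{14}$$

*Saturation pressure.* We apply Eq. 13 to $\omega=e^{-\beta K}/\Xi$, with $\mathcal R=I$ and $t=0$. It gives $\ln\Xi\le(1+o(1))y|I|$, that is, $\beta P_c\le(1+o(1))z/\lambda^3$.

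Conversely, fill space with cubes of side $\beta$ separated by unit corridors, and keep only states with at most one atom per cube. Then

$$\beta P_c\ge(\beta+1)^{-3}\ln\big[1+(1+o(1))\,z\beta^3/\lambda^3\big]=(1+o(1))\,z/\lambda^3 .$$

This proves Eq. 3.

## 5. Phase transition and long-range order

Let $D=\ln\Xi-S(\omega)+\beta\langle K\rangle_\omega\ge0$ be the relative entropy of $\omega$ with respect to the grand-canonical state at $\mu=-\epsilon$.

First take $\mathcal R=I$ and $t=1$ in Eq. 13. Since $K_B\ge c|B|$ and $\ln\Xi\ge0$, the mean number of marked cells is at most $C(D+y|I|)$. Up to a factor 27, the same bound holds for the number of cells within distance $d$ of an atom.

Next, choose each cell as a root independently with probability $\gamma$, and include this choice in $\mathbb E$. Then $\mathbb E\,m_{\mathcal R}\le C\gamma(D+y|I|)$, and Eqs. 13 and 14 give

$$\mathbb E\sum_{B\in\mathcal B}K_B\le C\,(D+\gamma\,y|I|).\tag{15}$$

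This bound also controls the number $N_B$ of atoms in a cluster. A one-particle function supported in a volume $V\ge1$ has at least half its weight at momenta $|p|\ge cV^{-1/3}$. By Eq. 7,

$$K_B\ge c\,\ell^{-2}|B|^{-2/3}\langle N\rangle_{\omega_B}.$$

The joint law of the configuration and the marks does not depend on the roots. For $\gamma=2^{-j}$, a cluster with $|B|\ge2^j$ contains a root with probability at least $1/2$. Equation 15 thus implies, with sums now running over *all* clusters,

$$\mathbb E\sum_{|B|\ge2^j}|B|\le C\,(D+2^{-j}y|I|),\tag{16}$$

$$\mathbb E\sum_{2^j\le|B|<2^{j+1}}N_B\le C\ell^2\,\big(2^{2j/3}D+2^{-j/3}y|I|\big).\tag{17}$$

For large boxes, the last terms of Eq. 17 sum over $j\ge0$ to at most $C\ell^2\lambda^{-3}z|\Lambda|$. Since $\ell^2\lambda^{-3}=O(\beta^{-3/10})$, we can fix $T_0$ such that, for $T<T_0$, all the preceding estimates apply and this sum is at most $z|\Lambda|$.

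*The transition.* The grand-canonical state at $\mu=-\epsilon$ has $D=0$, so Eq. 17 gives $\langle N\rangle\le z|\Lambda|$. The mean particle number increases with $\mu$, so the same bound holds for all $\mu\le-\epsilon$. Hence $P$ is continuous up to $-\epsilon$, and its left derivative $n_c$ there is at most $z$.

This derivative is positive, because $P_c>0$ while $P\to0$ as $\mu\to-\infty$. For $n\ge n_c$ the supremum in Eq. 11 is approached as $\mu\uparrow-\epsilon$ and equals $-\epsilon n-P_c$. For $n<n_c$ it is strictly larger. This proves (ii).

*Phase separation.* For the canonical state at density $n>z$, statement (ii) gives

$$D/|\Lambda|\to\beta\,[P_c+f(n)+\epsilon n]=0 .$$

Fix $J$. By Eq. 17, the clusters with $|B|<2^J$ hold on average at most $z|\Lambda|+o(|\Lambda|)$ atoms, so that

$$\liminf_{\Lambda\to\infty}\frac1{|\Lambda|}\,\mathbb E\sum_{|B|\ge2^J}N_B\ge n-z .\tag{18}$$

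By Eq. 16, the larger clusters fill an asymptotic volume fraction of at most $C2^{-J}y$. Those of their atoms that lie in unit cubes with at most $M$ atoms thus have density at most $CM2^{-J}y$. Letting $J\to\infty$ proves (iii).

*Long-range order.* Let $A=\sum_i\cos(p_i\cdot a)$, so that $\langle A\rangle_\omega=\int\rho_1(x,x+a)\,dx$. The canonical density matrix has a non-negative kernel, and

$$0\le\sum_{\mathcal B}\Theta_{\mathcal B}(X)\Theta_{\mathcal B}(X')\le1 .$$

Localisation can therefore only lower $\rho_1$. By the same positivity, we may discard the contributions in which $x$ and $x+a$ do not lie in the same cluster of $\mathcal B$. This gives

$$\langle A\rangle_\omega\ge\mathbb E\sum_{B\in\mathcal B}\langle A\rangle_{\omega_B}.$$

Since $1-\cos(p\cdot a)\le C(1+a^2)\tau(p)$, Eqs. 7 and 15 imply

$$\langle A\rangle_\omega\ge\mathbb E\sum_{B\in\mathcal B}N_B-C(1+a^2)(D+\gamma y|I|).$$

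A cluster with $|B|\ge2^J$ belongs to $\mathcal B$ with probability at least $1-(1-\gamma)^{2^J}$. With Eq. 18,

$$\liminf_{\Lambda\to\infty}\frac{\langle A\rangle_\omega}{|\Lambda|}\ge\big[1-(1-\gamma)^{2^J}\big](n-z)-C(1+a^2)\,\gamma\,\frac z{\lambda^3}.$$

Taking $J\to\infty$ and then $\gamma\to0$ proves (iv).

## 6. Phase diagram and three-body hard core

The approximate phase diagram of Ref. [5] treats the liquid as incompressible, with free energy $-N\epsilon$ and specific volume $v_l$, and hence with pressure $(\mu+\epsilon)/v_l$. For the repulsion of Eq. 1, this description is exact below $T_0$, with $v_l=0$ and with $\epsilon=2\pi/\int w$ in place of an extrapolated value. By Eq. 3, the saturation pressure is to leading order that of free atoms. Trimers and larger finite clusters do not contribute at that order because of Eq. 9.

A bounded density is restored by adding a hard core $R>R_0$ to our model, with $0<R_0\le\sqrt{2/3}$. At the upper end of this range $w$ never acts, and one recovers the hamiltonian of Ref. [5]. The hard core preserves localisation, additivity and all lower bounds on $K$. For $T<T_0$ the density is therefore still at most $z$ for every $\mu<-\epsilon$.

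Now fix $\delta>0$. Section 3 provides a cube of side $L$ and, for any large $N$, a state in it with $\langle K\rangle\le\delta N/4$. The configurations in which some hyperradius is below $2R_0$ have weight $O(R_0^4)$ in this state. By the localisation formula and $K\ge0$, cutting out the hard core costs $O(R_0^2)$, so that $\langle K\rangle\le\delta N/2$ for small $R_0$. Filling space with such cubes gives, for the hard-core model,

$$P(-\epsilon+\delta)\ge\frac{\delta N}{2(L+1)^3},\qquad P(-\epsilon)\le P_c .$$

By convexity, the density at $\mu=-\epsilon+\delta$ exceeds any prescribed value once $R_0$ is small enough. With a small hard core, the density thus rises from exponentially small to arbitrarily large within an arbitrarily narrow window of chemical potential.

We have not proved that this rise is a strict discontinuity for $R_0>0$, so the transition in the pure hard-core model remains a numerical finding. Our results also do not address the triple point and critical point reported in Ref. [5], or the decay of correlations in the vapour. Phase coherence is established in the sense of (iv), with the thermodynamic limit taken first; the superfluid stiffness is not computed.
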